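\documentclass[11pt]{amsart}
\usepackage{enumerate}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[letterpaper, margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem*{claim*}{Claim}
\newtheorem{question}{Question}

\newcommand\dist{\operatorname{dist}}
\newcommand\cl{\operatorname{cl}}
\newcommand{\EP}{Erd\H{o}s-P\'osa}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cA}{\mathcal{A}}

\begin{document}
\title[The Erd\H{o}s-P\'osa property for long holes]{The Erd\H{o}s-P\'osa property for long holes:\\ tight bounds and arbitrary lengths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
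We prove that if a $C_4$-free graph has no $k$ vertex-disjoint holes of length at least $6$, then $\cO(k\log k)$ vertices meet all such holes. This is tight and confirms a conjecture of Huynh and Kwon. The same bound holds for all holes in arbitrary graphs, and the proof gives a logarithmic approximation algorithm for weighted {\sc Chordal Deletion}. We also prove that for all $\ell$ and $t$, holes of length at least $\ell$ have the \EP{} property, with a polynomial bounding function, in graphs with no induced $K_{t,t}$. The case $t=2$ answers a question of Kim and Kwon for every $\ell$.
\end{abstract}
\maketitle

\section{Introduction}
Erd\H{o}s and P\'osa~\cite{EP65} showed that a graph without $k$ vertex-disjoint cycles becomes a forest after the removal of $\cO(k\log k)$ vertices, and that this order of magnitude is best possible. We study the corresponding problem for induced cycles. A \emph{hole} is an induced cycle with at least four vertices, and \emph{$F$-free} always means that $F$ is excluded as an induced subgraph. The problem for holes was raised by Jansen and Pilipczuk~\cite{JP18} in their work on {\sc Chordal Deletion}, the task of destroying all holes by removing few vertices. It was solved by Kim and Kwon.

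\begin{theorem}[Kim and Kwon~\cite{KK20}]\label{thm:KK}
If a graph has no $k$ vertex-disjoint holes, then some set of $\cO(k^2\log k)$ vertices meets all of its holes.
\end{theorem}

Kim and Kwon also showed that for each $\ell\ge5$, no function of $k$ works for holes of length at least $\ell$. Their counterexamples contain large induced complete bipartite graphs, which led them to the following question.

\begin{question}[Kim and Kwon~\cite{KK20}]\label{q:KK}
Fix $\ell\ge6$. In a $C_4$-free graph with no $k$ vertex-disjoint holes of length at least $\ell$, can all such holes be met by a set of vertices whose size is bounded in terms of $k$?
\end{question}

Huynh and Kwon settled the first case.

\begin{theorem}[Huynh and Kwon~\cite{HK24}]\label{thm:HK}
Given a $C_4$-free graph and an integer $k\geq 1$, one can find in polynomial time either $k$ vertex-disjoint holes of length at least $6$, or $\cO(k^2\log k)$ vertices meeting all such holes.
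\end{theorem}

They left Question~\ref{q:KK} open for $\ell\ge7$, and they proposed a sharper bound for $\ell=6$.

\begin{conjecture}[Huynh and Kwon~\cite{HK24}]\label{conj:HK}
If a $C_4$-free graph has no $k$ vertex-disjoint holes of length at least $6$, then $\cO(k\log k)$ vertices meet all such holes.
\end{conjecture}

To our knowledge, the bounds in Theorems~\ref{thm:KK} and~\ref{thm:HK} have not been improved, and no further case of Question~\ref{q:KK} has been answered. Two other results are close to these problems. Wei{\ss}auer~\cite{W19} proved the \EP{} property for holes of length at least $\ell$ in graphs with no $K_{t,t}$ \emph{subgraph}. Unlike $C_4$-freeness, this hypothesis forbids large cliques. More recently, following work of Ahn, Gollin, Huynh, and Kwon~\cite{AGHK25}, it was shown by Czy\.zewska, Masa\v{r}\'ik, Pilipczuk, Reinald, and Rz\k{a}\.zewski~\cite{CMPRR26} that every graph has either $k$ disjoint and pairwise non-adjacent holes of length at least $\ell$, or $\cO(\ell k\log k)$ vertices whose \emph{closed neighborhoods} meet all such holes. This gives no bound on the number of vertices that must be removed.

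In this paper we prove Conjecture~\ref{conj:HK} and answer Question~\ref{q:KK} for every $\ell$. Let $\Theta_{t,j}$ be the graph formed by $t$ internally disjoint paths of length $j$ with the same two ends. Let $\cG_{\ell,t}$ be the class of graphs that are $\Theta_{t,j}$-free for all $j$ with $2\le j<\ell/2$. Our main result is the following.

\begin{theorem}\label{thm:main}
Fix $\ell\ge4$ and $t\ge2$. Given $G\in\cG_{\ell,t}$ and an integer $k\geq 1$, one can find in polynomial time either $k$ vertex-disjoint holes of length at least $\ell$ in $G$, or $\cO(k\log k)$ vertices meeting all such holes.
\end{theorem}

The class $\cG_{6,t}$ consists of the $K_{2,t}$-free graphs, so the case $(\ell,t)=(6,2)$ is Conjecture~\ref{conj:HK}. The class $\cG_{4,t}$ contains all graphs, so the bound in Theorem~\ref{thm:KK} also drops to $\cO(k\log k)$. For arbitrary $\ell$, the theorem applies to $K_{1,t}$-free graphs and to graphs with no even hole of length less than $\ell$. The bound is tight for all $\ell$ and $t$. Indeed, subdividing each edge of the lower bound examples of~\cite{EP65} $\ell$ times gives graphs in $\cG_{\ell,t}$ in which every cycle is a hole of length at least $\ell$.

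Our second result needs a weaker hypothesis, at the price of a larger bound.

\begin{theorem}\label{thm:all}
Fix $\ell\ge4$ and $t\ge2$. If a $K_{t,t}$-free graph has no $k$ vertex-disjoint holes of length at least $\ell$, then $\cO(k^{200t\ell^3})$ vertices meet all such holes.
\end{theorem}

As $C_4=K_{2,2}$, the answer to Question~\ref{q:KK} is always yes. Moreover, large induced complete bipartite graphs must occur in every family of counterexamples to the \EP{} property for holes of length at least $\ell$.

The proof of Theorem~\ref{thm:main} also improves the $\cO(\log^2n)$-approximation for weighted {\sc Chordal Deletion} on $n$-vertex graphs due to Agrawal, Lokshtanov, Misra, Saurabh, and Zehavi~\cite{ALMSZ20}.

\begin{corollary}\label{cor:approx}
Given a graph with non-negative vertex weights, a minimum weight set meeting all holes can be approximated in polynomial time within a factor $\cO(\log(\tau+2))$, where $\tau\le n$ is the minimum cardinality of such a set.
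\end{corollary}

The proofs in~\cite{KK20,HK24} remove shortest holes one at a time and pay $\cO(k\log k)$ vertices for each. We remove instead a hole that contains only logarithmically many vertices of every minimal hitting set. For ordinary cycles, this is the idea behind the logarithmic approximation for feedback vertex sets of Bar-Yehuda, Geiger, Naor, and Roth~\cite{BGNR98}, where one takes a cycle with few branching points. Degrees say little about holes, so we replace paths of degree-$2$ vertices by \emph{plain segments}. A minimal hitting set has boundedly many vertices on a plain segment. At a segment that is not plain, there are two well-separated ways to continue, in the spirit of the asteroidal triples of~\cite{LB62}. The resulting exponential growth yields the hole we want.

For Theorem~\ref{thm:all} we do use the tools of~\cite{KK20,HK24}, namely shortest holes, dominating vertices, and sparse ear decompositions. The difficulty for large $\ell$ is that the dominating vertices need not form a clique. We make no attempt to hit the holes through them directly. Instead we iterate the whole reduction, and show that it can only be iterated a bounded number of times.

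\subsection*{Paper Outline}
Section~\ref{sec:prelim} fixes the terminology. In Section~\ref{sec:reduction}, we derive Theorem~\ref{thm:main} and Corollary~\ref{cor:approx} from a statement about a single hole (Theorem~\ref{thm:cheap}). Plain segments are studied in Section~\ref{sec:plain}, and Theorem~\ref{thm:cheap} is proved in Section~\ref{sec:cheap}. Section~\ref{sec:shortest} treats holes that avoid the dominating vertices of a shortest long hole, and Section~\ref{sec:tower} completes the proof of Theorem~\ref{thm:all}. Open problems are collected in Section~\ref{sec:open}.

\section{Basic Definitions}\label{sec:prelim}

Graphs are finite and simple, and logarithms are binary. The integers $\ell\ge4$ and $t\ge2$ are fixed throughout. Implicit constants and the exponents of running times may depend on them. Both theorems are trivial for $k=1$, so we assume $k\ge2$. We often identify a path, a hole, or an induced subgraph with its vertex set; in particular, $|P|$ counts vertices. We write $N[Z]$ for the closed neighborhood of $Z$. Two sets of vertices \emph{touch} if they intersect or an edge joins them, and they are \emph{anticomplete} otherwise. A set is \emph{connected} if it induces a connected subgraph.

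A hole is \emph{long} if it has at least $\ell$ vertices, and a long hole is \emph{small} if it has at most $2\ell+4$ vertices. A \emph{hitting set} is a set of vertices meeting all long holes. We let $\tau(G)$ be the minimum size of a hitting set of $G$, and $\nu(G)$ the maximum number of vertex-disjoint long holes. If $Y$ is an (inclusion-wise) minimal hitting set, then each $y\in Y$ has a \emph{private hole}, that is, a long hole $H$ with $H\cap Y=\{y\}$.

Let $\sigma$ be an induced path with a direction. We denote its first vertex by $\sigma^-$, its last vertex by $\sigma^+$, its interior by $\sigma^\circ$, and its reverse by $\bar\sigma$. We put
\[G_\sigma:=G-\bigl(N[\sigma^\circ]\setminus\{\sigma^-,\sigma^+\}\bigr).\]
We construct long holes using the following observation, which appears for $\ell=6$ in~\cite[Section~3]{HK24}.

\begin{lemma}\label{lem:close}
\leavevmode
\begin{enumerate}[(i)]
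\item Let $\sigma$ be an induced path with $|\sigma|\ge\ell-1$, and let $Z$ be a connected set in $G_\sigma$ containing both ends of $\sigma$. Then $G[\sigma\cup Z]$ has a long hole containing $\sigma$.
\item Let $P$ be an induced path, $I$ a subpath with $|I|\ge\ell-3$, and $Z$ a connected set that is anticomplete to $I$ and touches two distinct components of $P-I$. Then $G[P\cup Z]$ has a long hole containing $I$ and the two neighbors of $I$ on $P$.
\end{enumerate}
\end{lemma}
\begin{proof}
A shortest path in $G[Z]$ between the ends of $\sigma$ is induced, and its interior is non-empty and anticomplete to $\sigma^\circ$. Its union with $\sigma$ is therefore a long hole. For (ii), apply (i) to the subpath of $P$ with interior $I$ and the connected set $(P-I)\cup Z$.
\end{proof}

A \emph{block} of an induced path or a hole is a set of $\ell$ consecutive vertices. A \emph{link} is a directed induced path on $\ell+2$ vertices. A link is \emph{live} if some hole contains it; such a hole is necessarily long. In a hole with at least $\ell+3$ vertices, every block is the interior of a live link. By Lemma~\ref{lem:close}, the shortest holes containing a link $\sigma$ are the unions of $\sigma$ with shortest $(\sigma^+,\sigma^-)$-paths of $G_\sigma$. Hence in polynomial time we can list the live links and find a shortest hole through each. Small long holes can be found by exhaustive search.

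The only external result that our proofs use is the original \EP{} theorem.

\begin{theorem}[Erd\H{o}s and P\'osa~\cite{EP65}]\label{thm:EP}
If a graph has no $k$ vertex-disjoint cycles, then some set of $\cO(k\log k)$ vertices meets all of its cycles.
\end{theorem}

\section{A Reduction to Finding One Hole}\label{sec:reduction}

Theorem~\ref{thm:main} and Corollary~\ref{cor:approx} both follow from the next statement.

\begin{theorem}\label{thm:cheap}
There are a constant $c=c(\ell,t)$ and a polynomial-time algorithm that, given a graph $G\in\cG_{\ell,t}$ with a long hole, finds a long hole $H$ such that
\[|Y\cap H|\le c\log(\tau(G)+1)\]
for every minimal hitting set $Y$ of $G$.
\end{theorem}

We give the two deductions now. Note that $\cG_{\ell,t}$ is closed under vertex deletion.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\tau:=\tau(G)$ and $G_1:=G$. While $G_i$ has a long hole, let $H_i$ be the hole given by Theorem~\ref{thm:cheap} for $G_i$, and let $G_{i+1}:=G_i-H_i$. This produces disjoint long holes $H_1,\dots,H_m$, and we are done if $m\ge k$.

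Otherwise, let $Y_{m+1}:=\emptyset$. For $i=m,\dots,1$, discard vertices from the hitting set $Y_{i+1}\cup H_i$ of $G_i$ until a minimal hitting set $Y_i$ of $G_i$ remains. Then $|Y_i|\le|Y_{i+1}|+c\log(\tau+1)$, so
\[\tau\le|Y_1|\le ck\log(\tau+1)\le2ck\sqrt{\tau}.\]
It follows that $\tau\le4c^2k^2$, and hence $|Y_1|=\cO(k\log k)$. Every step takes polynomial time.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:approx}]
This is the standard local ratio argument, with $\ell=4$. Let $G_1$ be the input graph and $w_1$ its weight function. While $G_i$ has a hole, take $H_i$ from Theorem~\ref{thm:cheap}, and let $v_i$ be a vertex of $H_i$ minimizing $\varepsilon_i:=w_i(v_i)$. Obtain $w_{i+1}$ by subtracting $\varepsilon_i$ on every vertex of $H_i$, and let $G_{i+1}:=G_i-v_i$. Suppose that this stops after $m$ steps. Let $Y_{m+1}:=\emptyset$, and for $i=m,\dots,1$ let $Y_i\subseteq Y_{i+1}\cup\{v_i\}$ be a minimal hitting set of $G_i$.

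Every vertex $v$ satisfies $w_1(v)\ge\sum_{i:\,v\in H_i}\varepsilon_i$, with equality if $v\in Y_1$. Thus every hitting set has weight at least $\sum_i\varepsilon_i$. Since $Y_1\cap H_i\subseteq Y_i$, we have
\[w_1(Y_1)=\sum_i\varepsilon_i|Y_1\cap H_i|\le c\log(\tau+1)\sum_i\varepsilon_i.\qedhere\]
\end{proof}

\section{Structure Relative to a Segment}\label{sec:plain}

\subsection{Plain and crossed segments}
Let $S$ be a directed induced path of $G$ with at least $2\ell+4$ vertices. Let $\alpha$ and $\beta$ be the links formed by its first and last $\ell+2$ vertices, respectively. We call $S$ a \emph{segment} if its subpath from $\alpha^+$ to $\beta^+$ is a shortest path in $G_\alpha$. Whenever a segment is under discussion, we use the following notation.
\begin{itemize}
\item $A:=\alpha^\circ$ and $B:=\beta^\circ$.
\item $P=p_0p_1\cdots p_n$ is the subpath of $S$ from $p_0=\alpha^+$ to $p_n=\beta^-$.
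\item $U$ is the union of all paths of $G-N[A\cup B]$ that have at most $\ell+1$ vertices and touch $P$.
\item The \emph{level} of a vertex of $G_\alpha$ is its distance from $p_0$ in $G_\alpha$.
\end{itemize}
We have $\{p_1,\dots,p_{n-1}\}\subseteq U\subseteq V(G_\alpha)$. The level of $p_i$ is $i$, every vertex of $N[B]\setminus N[A]$ has level at least $n$, and the levels of adjacent vertices of $G_\alpha$ differ by at most one.

An \emph{inner link} of $S$ is a live link whose interior lies in $U$. The segment $S$ is \emph{plain} if
\begin{enumerate}[(P1)]
\item the interior of every inner link touches $P$, and
\item for each $Z\in\{A,B\}$, no hole of $G[U\cup N[Z]]$ contains an inner link.
\end{enumerate}
Both conditions can be tested in polynomial time, since (P2) only asks whether certain links are live in $G[U\cup N[Z]]$.

Let $q:=t\ell(\ell+1)$ and $\mu:=q+25\ell$. The segment $S$ is \emph{crossed} if $n>q$ and there are two distinct non-adjacent vertices outside $p_1\cdots p_q$, each of which touches every block of $p_1\cdots p_q$. The next lemma is the only place where we use the definition of $\cG_{\ell,t}$.

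\begin{lemma}\label{lem:crossed}
If $G\in\cG_{\ell,t}$ has no small long hole, then no segment of $G$ is crossed.
\end{lemma}
\begin{proof}
Suppose that $d$ and $d'$ witness that a segment is crossed. Choose $t\ell$ pairwise anticomplete blocks of $p_1\cdots p_q$. Each of them contains the interior of an induced $(d,d')$-path, whose length is between $2$ and $\ell+1$. Some $t$ of these paths have the same length $j$, and they form an induced $\Theta_{t,j}$. Two of them form a hole of length $2j\le2\ell+2$. This hole cannot be long, so $j<\ell/2$, a contradiction.
\end{proof}

\subsection{Minimal hitting sets on a plain segment}
We first show that connected sets running along a plain segment stay close to it and to each other.

\begin{lemma}\label{lem:noskip}
Let $S$ be plain, and let $Z\subseteq U\cup N[A]$ be a connected set that touches two vertices $x,y$ of the path $Ap_0\cdots p_{n-1}$. Then $Z$ touches every block of $p_1\cdots p_{n-1}$ lying strictly between $x$ and $y$.
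\end{lemma}
\begin{proof}
Otherwise Lemma~\ref{lem:close}(ii) gives a hole violating (P2).
\end{proof}

\begin{lemma}\label{lem:parallel}
Let $S$ be plain and let $3\ell<h<n-3\ell$. Let $R$ be an induced path in $G[U]$, and let $Z\subseteq U\cup N[A]$ be connected. If each of $R$ and $Z$ touches every block of $p_{h-3\ell}\cdots p_{h+3\ell}$, then $R$ touches $Z$.
\end{lemma}
\begin{proof}
Let $I$ and $I'$ be the first and last blocks of $p_{h-3\ell}\cdots p_{h+3\ell}$, and let $u,u'\in R$ touch $I,I'$, respectively. The level of $u$ is at most $h-2\ell$, and that of $u'$ is at least $h+2\ell$. Hence the subpath of $R$ from $u$ to $u'$ has a block $J$ containing a vertex of level $h$. All levels in $J$ lie strictly between $h-\ell$ and $h+\ell$, so $J$ avoids $u,u'$ and is anticomplete to $I\cup I'$.

If $Z$ is anticomplete to $R$, then the connected set $I\cup Z\cup I'$ is anticomplete to $J$ and touches both components of $R-J$. By Lemma~\ref{lem:close}(ii), this contradicts (P2).
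\end{proof}

\begin{proposition}\label{prop:plain}
Suppose that $G$ has no small long hole. If a segment $S$ is plain and not crossed, then $|Y\cap S|\le\mu$ for every minimal hitting set $Y$.
\end{proposition}
\begin{proof}
Call an index $j$ \emph{central} if $p_j\in Y$ and $q+2\ell\le j\le n-12\ell$. It suffices to show that any two central indices differ by less than $8\ell$, for then
\[|Y\cap S|\le(2\ell+2)+(q+2\ell)+12\ell+8\ell\le\mu.\]
Let $j$ be central, let $H_j$ be a private hole of $p_j$, and let $Q$ be the component of $H_j-N[A\cup B]$ containing $p_j$. Walk along $Q$ from $p_j$ in either direction. The first $\ell+1$ vertices that we visit lie in $U$. Whenever $\ell$ consecutive vertices of $Q$ lie in $U$, they touch $P$ by (P1), so the next vertex of $Q$ lies in $U$ too. Thus $Q\subseteq U$. By (P2) we have $Q\ne H_j$, so $Q$ is a path. Let $d,d'\in N[A\cup B]$ be the vertices of $H_j$ just before and just after $Q$; they may be equal.

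\begin{claim*}
Neither $N[A]$ nor $N[B]$ contains both $d$ and $d'$.
\end{claim*}
\begin{proof}[Subproof]
Suppose first that $|Q|<\ell$. Then all levels in $Q$ lie strictly between $j-\ell$ and $j+\ell$. So $Q$ is anticomplete to $p_1\cdots p_q$ and to $N[B]\setminus N[A]$; in particular, $d,d'\in N[A]$. By Lemma~\ref{lem:noskip}, applied to $Q\cup\{d\}$ and to $Q\cup\{d'\}$, each of $d,d'$ touches every block of $p_1\cdots p_q$. They are distinct and non-adjacent because $H_j$ is not small. Hence $S$ is crossed, a contradiction.

Thus $Q$ contains a block. Suppose that $d,d'\in N[Z]$, where $Z\in\{A,B\}$. If $d$ and $d'$ are equal or adjacent, then $H_j$ violates (P2). Otherwise, Lemma~\ref{lem:close}(ii), applied to the path $dQd'$, a block of $Q$, and the set $Z$, gives a hole violating (P2).
\end{proof}

We may therefore assume that $d\in N[A]$ and $d'\in N[B]\setminus N[A]$. Let $L_j$ be the subpath of $dQ$ from $d$ to the vertex preceding $p_j$. By Lemma~\ref{lem:noskip},
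\begin{equation}\label{eq:left}
L_j\text{ touches every block of }p_1\cdots p_{j-1}.
\end{equation}
For $j+2\ell\le h\le n-2$, let $R_j(h)$ be the subpath of $Q$ that starts just after $p_j$, runs towards $d'$, and stops at its first vertex of level $h$. It exists because $d'$ has level at least $n$. It has at least $2\ell$ vertices, all of level at most $h$. The levels in its last block exceed $h-\ell$, so by (P1) this block touches some $p_m$ with $h-\ell\le m\le h+1<n$. By Lemma~\ref{lem:noskip},
\begin{equation}\label{eq:right}
R_j(h)\text{ touches every block of }p_{j+1}\cdots p_{h-\ell-1}.
\end{equation}

Now suppose that $i$ and $j$ are central and $j\ge i+8\ell$. We use $R:=R_i(j+9\ell)$ to reroute $H_j$ around $p_j$. By \eqref{eq:left}, \eqref{eq:right}, and Lemma~\ref{lem:parallel} with $h=j-4\ell$, the path $R$ touches $L_j$. Similarly, with $h=j+4\ell$, it touches $R_j(j+9\ell)$. Let $J$ be the last block of $R_j(j+11\ell)$. Its levels exceed $j+10\ell$, so it is anticomplete to $R$ and disjoint from $R_j(j+9\ell)$. On the induced path $H_j-p_j$, the block $J$ lies between $R_j(j+9\ell)$ and $L_j$. By Lemma~\ref{lem:close}(ii), there is a long hole inside $(H_j-p_j)\cup R$. As $R\subseteq H_i-p_i$, this hole avoids $Y$, a contradiction.
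\end{proof}

\section{Finding a Cheap Long Hole}\label{sec:cheap}

In this section we prove Theorem~\ref{thm:cheap}. Let $G$ be a graph that has a long hole but no small long hole.

For each live link $\alpha$, fix a shortest hole $W_\alpha$ containing $\alpha$, and list its vertices in cyclic order, beginning with $\alpha$. Every proper initial part of this list with at least $2\ell+4$ vertices is a segment. Let $S_\alpha$ be the shortest of these segments that is not plain, or the longest one if they are all plain.

A \emph{strand} is a subpath of some $S_\alpha$, or any path on at most $\ell+2$ vertices. An \emph{$s$-cluster} is a connected set that is a union of at most $s$ strands. Let $g$ be the least integer such that, for some induced path $\sigma$ on $\ell+1$ or $\ell+2$ vertices, there is a $g$-cluster that lies in $G_\sigma$ and contains both ends of $\sigma$. Since $G$ has a live link, $g$ is well defined.

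\begin{proposition}\label{prop:girth}
Let $h:=\lceil\log(\tau(G)+2)\rceil$. Then $g\le18h+5$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:cheap}, assuming Proposition~\ref{prop:girth}]
If the input graph has a small long hole, we return it. Otherwise we compute the strands, of which there are polynomially many. For each candidate $\sigma$, we run a breadth-first search on the strands contained in $G_\sigma$, where two strands are adjacent if they touch. This finds a path $\sigma$ and a cluster $C$ attaining $g$. We return a long hole $H\subseteq\sigma\cup C$ given by Lemma~\ref{lem:close}(i).

Let $Y$ be a minimal hitting set. Each $S_\alpha$ either has $2\ell+4$ vertices or becomes a plain segment when its last vertex is removed. By Lemma~\ref{lem:crossed} and Proposition~\ref{prop:plain}, every strand contains at most $\mu+1$ vertices of $Y$. Hence $|Y\cap H|\le\ell+2+(\mu+1)g=\cO(\log(\tau(G)+1))$.
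\end{proof}

It remains to prove Proposition~\ref{prop:girth}. Let $\rho:=6h+1$, and assume for a contradiction, until the end of this section, that $g>3\rho+2$.

\subsection{Forks}
For a live link $\sigma$ and $s\ge1$, let $T(\sigma,s)$ be the union of all $s$-clusters that lie in $G_\sigma$ and contain $\sigma^+$. This is a connected set containing $\sigma^+$. Since $g>2\rho+1$, we have the following.
\begin{equation}\label{eq:sides}
\parbox{0.85\textwidth}{The sets $T(\sigma,\rho)$ and $T(\bar\sigma,\rho)$ are anticomplete, and no strand that is anticomplete to $\sigma^\circ$ touches both of them.}
\end{equation}
Also, no $S_\alpha$ is plain. Otherwise $S_\alpha$ would miss only one vertex of $W_\alpha$, and $W_\alpha-\alpha^\circ$ would be a $2$-cluster in $G_\alpha$ containing both ends of $\alpha$.

\begin{lemma}\label{lem:fork}
For every live link $\alpha$, the segment $S_\alpha$ has an inner link $\gamma$ such that $T(\gamma,\rho)$ is anticomplete to $A\cup B$.
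\end{lemma}
\begin{proof}
Say that an inner link $\gamma$ \emph{sees} $Z\in\{A,B\}$ if $T(\gamma,\rho)$ touches $Z$. Suppose that every inner link sees $A$ or $B$. The reverse of an inner link is an inner link, and $A$ and $B$ are strands anticomplete to $U$. So by \eqref{eq:sides}, each inner link sees exactly one of $A,B$, and its reverse sees the other.

If the interior of an inner link were anticomplete to $P$, then the strand $A\cup P\cup B$ would contradict \eqref{eq:sides}. Thus (P1) holds, and so (P2) fails. Fix $Z\in\{A,B\}$ and a hole $H$ of $G[U\cup N[Z]]$ containing an inner link. Let $Q$ be the component of $H[U]$ containing the interior of that link. Orient $H$, and let $\gamma_1,\dots,\gamma_m$ be the links along $H$ whose interiors lie in $Q$, listed so that $\gamma_{i+1}$ is obtained by shifting $\gamma_i$ one step forwards. Let $Z'$ be the set seen by $\gamma_1$.

We claim that every $\gamma_i$ sees $Z'$. If not, then for some $i$, both $\gamma_i$ and $\bar\gamma_{i+1}$ see $Z'$. Let $\sigma$ be the common subpath of $\gamma_i$ and $\gamma_{i+1}$ on $\ell+1$ vertices. Its ends are $\gamma_{i+1}^-$ and $\gamma_i^+$, and $G_\sigma$ contains $G_{\gamma_i}$, $G_{\gamma_{i+1}}$, and $Z'$. Hence $Z'$ and two $\rho$-clusters form a $(2\rho+1)$-cluster in $G_\sigma$ containing both ends of $\sigma$. This contradiction proves the claim.

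Suppose that $Q\ne H$. Then $\gamma_1^-$ and $\gamma_m^+$ lie in $N[Z]$, so both $\bar\gamma_1$ and $\gamma_m$ see $Z$. The first fact gives $Z\ne Z'$ and the second gives $Z=Z'$, a contradiction.

Thus $Q=H$. Let $C$ be a $\rho$-cluster in $G_{\gamma_1}$ that contains $\gamma_1^+$ and touches $Z'$. As $g>\rho$, we have $\gamma_1^-\notin C$. The vertex $\gamma_1^+$ lies in $U$, so it does not touch $Z'$. Hence some component $C'$ of $G[C]-\gamma_1^+$ touches $Z'$. Deleting a vertex splits a strand into at most two strands, so $C'$ is a $2\rho$-cluster. It is anticomplete to $\gamma_1^\circ$, but it touches $\gamma_1^+\in\gamma_2^\circ$. Going around $H$, we find an index $i$ (modulo $m$) such that $C'$ touches $\gamma_{i-1}^\circ$ but not $\gamma_i^\circ$. Then $C'$ lies in $G_{\gamma_i}$ and touches $\gamma_i^-$. The union of $\{\gamma_i^-\}$, $C'$, $Z'$, and a $\rho$-cluster witnessing that $\gamma_i$ sees $Z'$ is a $(3\rho+2)$-cluster in $G_{\gamma_i}$ containing both ends of $\gamma_i$. This contradicts $g>3\rho+2$.
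\end{proof}

For each live link $\alpha$, fix a link $\alpha_0$ as given by Lemma~\ref{lem:fork}, and let $\alpha_1$ be the last link of $S_\alpha$. Both are live.

\begin{lemma}\label{lem:nested}
For every live link $\alpha$, there is a $3$-cluster $C_\alpha$ that lies in both $G_\alpha$ and $G_{\alpha_1}$ and contains $\alpha^+$, $\alpha_0^+$, and $\alpha_1^-$. Moreover, $\alpha_1\subseteq T(\alpha,1)$, and for $1\le s\le\rho$,
\[T(\alpha_0,s)\cup T(\alpha_1,s)\subseteq T(\alpha,s+3)\qquad\text{and}\qquad T(\alpha_0,s)\subseteq T(\bar\alpha_1,s+3).\]
\end{lemma}
\begin{proof}
The last vertex of $\alpha_0^\circ$ lies on a path of $G[U]$ that has at most $\ell+1$ vertices and touches $P$. Let $C_\alpha$ consist of this path, $P$, and $\alpha_0^+$. Since $T(\alpha_0,\rho)$ is anticomplete to $A\cup B$, it lies in both $G_\alpha$ and $G_{\alpha_1}$. So $C_\alpha$ is as required, and adding $C_\alpha$ to each of the clusters forming $T(\alpha_0,s)$ proves both inclusions for $\alpha_0$.

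The strand $A$ is anticomplete to $B=\alpha_1^\circ$ and touches $P\subseteq T(\bar\alpha_1,\rho)$. By \eqref{eq:sides}, the set $T(\alpha_1,\rho)$ is anticomplete to $A$, so it lies in $G_\alpha$. The remaining assertions follow because $P\cup\alpha_1$ is a strand in $G_\alpha$ containing $\alpha^+$.
\end{proof}

\subsection{Clean links}
Fix a hitting set $X$ of size $\tau(G)$. Write $T(\alpha):=T(\alpha,3h+1)$, and call a live link $\alpha$ \emph{clean} if $T(\alpha)\cap X=\emptyset$.

\begin{lemma}\label{lem:clean}
There is a clean link. For every clean link $\alpha$, there are clean links $\alpha',\alpha''$ such that
\begin{enumerate}[(i)]
\item $T(\alpha')$ and $T(\alpha'')$ are anticomplete, and both intersect $T(\alpha)$, and
\item no connected set of $G-X$ that is anticomplete to $T(\alpha)$ touches both $T(\alpha')$ and $T(\alpha'')$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\alpha$ be a live link. Define $\alpha_w$ for all binary words $w$ by letting the empty word give $\alpha$ and setting $\alpha_{wi}:=(\alpha_w)_i$. By Lemma~\ref{lem:nested},
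\begin{equation}\label{eq:iterate}
T(\alpha_{uv},s)\subseteq T(\alpha_u,s+3|v|)\qquad\text{whenever }s+3|v|\le\rho.
\end{equation}
Consider two distinct words of length $h$. We can write them as $w=u0v$ and $w'=u1v'$. Let $\beta:=\alpha_{u1}$. By \eqref{eq:iterate} and Lemma~\ref{lem:nested},
\[T(\alpha_w)\subseteq T(\bar\beta,\rho)\qquad\text{and}\qquad T(\alpha_{w'})\subseteq T(\beta,\rho).\]
So these two sets lie in $G_\beta$, and they are anticomplete by \eqref{eq:sides}. There are $2^h\ge|X|+2$ words of length $h$. We may therefore choose $w$ and $w'$ so that $\alpha':=\alpha_w$ and $\alpha'':=\alpha_{w'}$ are clean. In particular, clean links exist.

Now assume that $\alpha$ is clean. Let
\[C':=C_{\alpha_u}\cup T(\alpha_{u0},3|v|+1)\qquad\text{and}\qquad C'':=T(\beta,3|v|+1).\]
Both are connected sets in $G_\beta$. By \eqref{eq:iterate}, the first contains $\beta^-$ and $\alpha_w^+$, and the second contains $\beta^+$ and $\alpha_{w'}^+$. As $|u|+|v|=h-1$, we also have
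\[C'\cup C''\cup\beta\subseteq T(\alpha_u,3|v|+4)\subseteq T(\alpha).\]
This completes the proof of (i). Suppose that $Z$ violates (ii). Then $Z$ is anticomplete to $\beta$, and
$C'\cup T(\alpha')\cup Z\cup T(\alpha'')\cup C''$
is a connected set in $G_\beta$ containing both ends of $\beta$. Neither this set nor $\beta$ meets $X$. By Lemma~\ref{lem:close}(i), $G-X$ has a long hole, a contradiction.
\end{proof}

We finish with a variant of the usual extremal argument for finding a simplicial vertex in a chordal graph.

\begin{proof}[Proof of Proposition~\ref{prop:girth}]
Fix $\alpha'$ and $\alpha''$ as in Lemma~\ref{lem:clean} for each clean link $\alpha$. Let $\cA$ be a minimal non-empty set of clean links such that $\alpha\in\cA$ implies $\alpha',\alpha''\in\cA$. Let $Z$ be maximal among the connected sets of $G-X$ that contain one of the sets $T(\alpha)$ with $\alpha\in\cA$ and are anticomplete to another. Such sets exist by Lemma~\ref{lem:clean}(i). Then
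\[\cA^*:=\{\alpha\in\cA: T(\alpha)\text{ is anticomplete to }Z\}\]
is a non-empty proper subset of $\cA$.

Let $\alpha\in\cA^*$. By Lemma~\ref{lem:clean}(ii), one of $\alpha',\alpha''$ lies in $\cA^*$, say $\alpha'$. The connected set $T(\alpha'')$ intersects $T(\alpha)$, so it has a vertex outside $N[Z]$. If it touches $Z$, then it contains a vertex $z\in N[Z]\setminus Z$. But then $Z\cup\{z\}$ is a connected set of $G-X$ anticomplete to $T(\alpha')$, contrary to the maximality of $Z$. Hence $\alpha''\in\cA^*$ as well. This contradicts the minimality of $\cA$.
\end{proof}

\section{Structure Relative to a Shortest Long Hole}\label{sec:shortest}

We now turn to Theorem~\ref{thm:all}. The results of this section hold in all graphs.

\subsection{Dominating vertices}
A vertex \emph{dominates} a long hole $H$ if it lies outside $H$ and touches every block of $H$. This notion and the next lemma adapt the almost dominating vertices and the distance estimates of~\cite[Section~4]{HK24}, which in turn build on~\cite{KK20}.

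\begin{lemma}\label{lem:distance}
Let $H$ be a shortest long hole of $G$, and let $Z$ be a connected set with no vertex dominating $H$. Let $x,y\in H$ touch $Z$.
\begin{enumerate}[(i)]
\item Each vertex of $Z$ touches at most three vertices of $H$.
\item If $x\neq y$ and both $(x,y)$-paths of $H$ contain a block anticomplete to $Z$, then $|H|\le2|Z|+2$.
\item $\dist_H(x,y)\le3\ell|Z|$.
\end{enumerate}
\end{lemma}
\begin{proof}
Statement (i) is clear for vertices of $H$. Suppose that $v\in Z\setminus H$ has at least four neighbors in $H$. Some block of $H$ is anticomplete to $v$. Extend it in both directions until a neighbor of $v$ is reached. The resulting path misses at least two vertices of $H$, so with $v$ it forms a long hole shorter than $H$, a contradiction.

For (ii), apply Lemma~\ref{lem:close}(ii) to the shorter of the two paths. We obtain a long hole with at most $|H|/2+1+|Z|$ vertices, and this number must be at least $|H|$.

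Finally, $Z$ touches at most $3|Z|$ vertices of $H$ by (i). If $\dist_H(x,y)>3\ell|Z|$, then both $(x,y)$-paths contain a block anticomplete to $Z$, and $|H|>6\ell|Z|$. This contradicts (ii).
\end{proof}

\subsection{Long holes avoiding the dominating vertices}
The next proposition corresponds to the treatment of $D$-avoiding holes in~\cite{HK24}. The ears in its proof are a version of the sparse ears and appendages of that paper, a method that goes back to Simonovits~\cite{S67}. Related ear decompositions are used in~\cite{CMPRR26}.

\begin{proposition}\label{prop:avoid}
Let $H$ be a shortest long hole of $G$. Suppose that no vertex dominates $H$, that $G-H$ has no long hole, and that $\nu(G)<k$. Then $\tau(G)=\cO(k\log k)$.
\end{proposition}
\begin{proof}
Since $H$ is a hitting set, we may assume that $|H|>4\ell+4$. In particular, $G$ has no small long hole. Let $\kappa:=15\ell^2$. For $x\in H$, let
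\[\Lambda_x:=\{v\in V(G):\dist_G(x,v)\le2\ell+1\}\qquad\text{and}\qquad M_x:=\{y\in H:\dist_H(x,y)\le\kappa\}.\]
As $3\ell(4\ell+3)\le\kappa$, Lemma~\ref{lem:distance}(iii) shows that $\Lambda_x\cap\Lambda_y=\emptyset$ for all $y\in H\setminus M_x$.

Let $\Gamma$ be a subgraph of $G$. Let $E$ be a path that meets $\Gamma$ exactly in its ends, or a cycle that meets $\Gamma$ in exactly one vertex, which we call its end. We call $E$ an \emph{ear} of $\Gamma$ if its ends have degree $2$ in $\Gamma$, and $E$ contains a link $\gamma$ such that all vertices of $\Gamma$ and of $E-\gamma^\circ$ lie in $G_\gamma$. A \emph{frame of order $m$} is a pair $(\Gamma,M)$ such that
\begin{itemize}
\item $\Gamma$ is obtained from $H$ by adding $m$ ears, one after another,
\item $M\subseteq H$ and $|M|\le3(2\kappa+1)m$, and
\item for each $x\in H\setminus M$, the set $\Lambda_x$ is disjoint from all $m$ ears, including their ends.
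\end{itemize}
The pair $(H,\emptyset)$ is a frame. Choose a frame $(\Gamma,M)$ of maximum order $m$.

A cycle of $\Gamma$ other than $H$ contains the whole of the last ear from which it uses an edge. By Lemma~\ref{lem:close}(i), its vertex set contains a long hole of $G$. Hence $\Gamma$ has no $k$ disjoint cycles. On the other hand, $\Gamma$ has maximum degree at most $4$ and $|E(\Gamma)|-|V(\Gamma)|=m$, so at least $m/3$ vertices are needed to meet all of its cycles. By Theorem~\ref{thm:EP}, $m=\cO(k\log k)$. Let $Z$ consist of $M$, the ends of the ears, and one arbitrary vertex of $H$. Then $|Z|=\cO(k\log k)$. Let $G':=G-Z$.

\begin{claim*}
If $\gamma$ is a live link of $G'$ and $N_G[\gamma^\circ]\subseteq\Lambda_x$ for some $x\in H\setminus M$, then $\gamma^\circ$ touches $H$.
\end{claim*}
\begin{proof}[Subproof]
Suppose not. Then $\gamma^\circ$ is anticomplete to $\Gamma$. Let $\Omega$ be the union of the sets $\Lambda_y$ with $y\in H\setminus(M\cup M_x)$. It is disjoint from $N_G[\gamma^\circ]$ and from the ears. Let $H'$ be a hole of $G'$ containing $\gamma$. Since $H'$ is long, it meets $H$.

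Walk along $H'$ from $\gamma^+$, away from $\gamma$, to the first vertex $z$ of $\Gamma\cup\Omega$. If $z\in\Omega$, choose $y^+\in H\setminus(M\cup M_x)$ with $z\in\Lambda_{y^+}$, and continue inside $\Lambda_{y^+}$ until $H$ is first reached. If $z\notin\Omega$, stop and put $y^+:=x$. We obtain a path $E^+$ in $G_\gamma$ that starts at $\gamma^+$, meets $\Gamma$ exactly in its last vertex, and satisfies $E^+\cap\Omega\subseteq\Lambda_{y^+}$. Its last vertex lies in $H'\cup\Omega$, so it is not an end of an ear and has degree $2$ in $\Gamma$. Define $E^-$ and $y^-$ in the same way, starting from $\gamma^-$.

If $E^-$ and $E^+$ shared a vertex outside $\Gamma$, then Lemma~\ref{lem:close}(i) would give a long hole in $G-H$. So $E^-\cup\gamma\cup E^+$ is an ear of $\Gamma$. Adding it to $\Gamma$, and adding $M_x\cup M_{y^-}\cup M_{y^+}$ to $M$, gives a frame of order $m+1$, a contradiction.
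\end{proof}

Let $Y\subseteq H\setminus Z$ be a minimal hitting set of $G'$, and let $\lambda:=\max\{\mu+1,\kappa\}$. It suffices to prove that $|Y|<\lambda(2k+|Z|)$. Suppose otherwise. As $H-Z$ consists of at most $|Z|$ paths, it contains $2k$ disjoint paths with $\lambda$ vertices of $Y$ each. Keeping every second one in the cyclic order, we obtain $k$ paths at pairwise distance more than $\kappa$ in $H$.

Let $S$ be one of these paths, with either direction. Since $H$ is a shortest long hole, $S$ is a segment of $G$, and hence of $G'$. We use the notation of Section~\ref{sec:plain} for $S$ in $G'$. By Lemma~\ref{lem:distance}(i), $S$ is not crossed. So by Proposition~\ref{prop:plain}, it is not plain.

Suppose that (P1) fails for an inner link $\gamma$. By the definition of $U$, the set $\gamma^\circ$ is contained in a connected set $C\subseteq U$ that has at most $2\ell$ vertices and touches some $x\in P$. Then $N_G[\gamma^\circ]\subseteq\Lambda_x$. By the claim, $\gamma^\circ$ touches some $y\in H$, and necessarily $y\notin A\cup P\cup B$. One $(x,y)$-path of $H$ contains $A$ and the other contains $B$. Lemma~\ref{lem:distance}(ii) now gives $|H|\le4\ell+2$, a contradiction.

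Thus (P2) fails, and there is a long hole inside $U\cup N[A\cup B]\subseteq\bigcup_{x\in S}\Lambda_x$. The holes obtained from the $k$ choices of $S$ are disjoint, contradicting $\nu(G)<k$.
\end{proof}

\section{Hitting Long Holes in \texorpdfstring{$K_{t,t}$}{K(t,t)}-Free Graphs}\label{sec:tower}

We use $K_{t,t}$-freeness only through the following lemma. Let $a:=3t\ell$, and fix an integer $L\ge\max\{a\ell,\,(\ell+1)t\binom{t\ell}{t}\}$.

\begin{lemma}\label{lem:few}
Let $H$ and $H'$ be holes of a $K_{t,t}$-free graph, with $|H|\ge L$. Then fewer than $a$ vertices of $H'$ dominate $H$.
\end{lemma}
\begin{proof}
Otherwise, as $H'$ is $3$-colorable, there is an independent set $J$ of $t\ell$ vertices dominating $H$. Choose $t\binom{t\ell}{t}$ pairwise anticomplete blocks of $H$. Each contains a vertex with at least $t$ neighbors in $J$. Some $t$ of these vertices are adjacent to the same $t$ vertices of $J$, which gives an induced $K_{t,t}$.
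\end{proof}

In the next two subsections, $G$ is a $K_{t,t}$-free graph with $\nu(G)<k$ in which every long hole has at least $L$ vertices. A \emph{tower of height $r$} consists of induced subgraphs
\[G=G_0'\supseteq G_1\supseteq G_1'\supseteq\dots\supseteq G_r\supseteq G_r'\]
and, for $1\le j\le r$, a shortest long hole $H_j$ of $G_j$ with a partition into paths, called \emph{$j$-chunks}, each having between $\ell$ and $2\ell$ vertices. Let $D_j$ be the set of vertices of $G$ dominating $H_j$. We require the following for each $j$.
\begin{enumerate}[(T1)]
\item Every long hole of $G_j'$ meets both $H_j$ and $D_j$.
\item For $i<j$, every $i$-chunk that meets $G_j$ is contained in $G_j$. For $i\le j$, every $i$-chunk that meets $G_j'$ is contained in $G_j'$.
\item For $i<j$, the set $H_i\cap G_j'$ is disjoint from $D_j$.
\item For $i<j$, there is no path of length at most $\ell+1$ in $G_j-D_j$ between $H_i\cap G_j'$ and $H_j\cap G_j'$.
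\end{enumerate}
Paths of length $0$ are included in (T4), so each vertex of $G_j'$ lies in at most one of $H_1,\dots,H_j$. Note also that every vertex of $D_j$ touches every $j$-chunk.

\subsection{Extending a tower}
The next proof begins with the reverse induction of~\cite{KK20,HK24}, modified so that chunks are never split.

\begin{lemma}\label{lem:extend}
A tower of height $j-1$ with $\tau(G_{j-1}')>0$ extends to a tower of height $j$ such that
\[\tau(G_{j-1}')\le2\ell k\bigl(\tau(G_j')+\cO(j+k\log k)\bigr).\]
\end{lemma}
\begin{proof}
Let $F_1:=G_{j-1}'$, and call the chunks contained in $F_1$ \emph{old}. They are pairwise disjoint. For $Z\subseteq V(F_1)$, let $\cl(Z)$ be the union of $Z$ and all old chunks meeting it. Then $|\cl(Z)|\le2\ell|Z|$.

While $F_p$ has a long hole, let $C_p$ be a shortest one, and let $F_{p+1}:=F_p-\cl(C_p)$. This produces disjoint long holes $C_1,\dots,C_m$ with $1\le m<k$. Let $X_{m+1}:=\emptyset$. For $p=m,\dots,1$, let $X_p:=X_{p+1}\cup\cl(Y_p)$, where $Y_p$ is a minimum hitting set of $F_p-X_{p+1}$. Then $X_p\subseteq V(F_p)$ is a hitting set of $F_p$. So $\tau(F_1)\le2\ell\sum_p|Y_p|$, and we can choose $p$ with $\tau(F_1)\le2\ell k|Y_p|$. Let
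\[G_j:=F_p-X_{p+1}\qquad\text{and}\qquad H_j:=C_p.\]
Then $\tau(G_{j-1}')\le2\ell k\,\tau(G_j)$, the hole $H_j$ is a shortest long hole of $G_j$, and $G_j-\cl(H_j)$ has no long hole. Every old chunk meeting $G_j$ is contained in $G_j$. Partition $H_j$ into $j$-chunks arbitrarily.

For each $i<j$, use (T1) to choose $d_i\in H_j\cap D_i$. Let
\[Z_1:=\bigcup_{i<j}\Bigl((H_i\cap D_j\cap G_j)\cup\{v\in H_j:\dist_{H_j}(v,d_i)\le12\ell^2\}\Bigr).\]
By Lemma~\ref{lem:few}, $|Z_1|=\cO(j)$. This set has the following property.
\begin{equation}\label{eq:near}
\parbox{0.85\textwidth}{If $R\subseteq G_j$ is an old chunk disjoint from $Z_1$, and a path of length at most $\ell+1$ in $G_j-D_j$ joins $R$ to a vertex $v\in H_j$, then $v\in Z_1$.}
\end{equation}
Indeed, suppose that $R$ is an $i$-chunk. Together with the path, it forms a connected set of at most $4\ell$ vertices of $G_j-D_j$ that touches both $v$ and $d_i$. So Lemma~\ref{lem:distance}(iii) applies.

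By \eqref{eq:near} for paths of length $0$, every old chunk that meets $H_j$ also meets $Z_1$. Hence $\cl(H_j)\subseteq H_j\cup\cl(Z_1)$. It follows that Proposition~\ref{prop:avoid} applies to $H_j$ in the graph
\[G^*:=G_j-D_j-(\cl(Z_1)\setminus H_j).\]
Let $Z_2$ be a hitting set of $G^*$ of size $\cO(k\log k)$, and let $Z:=\cl(Z_1\cup Z_2)$. Obtain $G_j'$ from $G_j$ by deleting $Z$ and all $j$-chunks that meet $Z$. This deletes $\cO(j+k\log k)$ vertices, which gives the stated inequality.

We check the four conditions. A long hole of $G_j'$ avoiding $H_j$ would lie in $G_j-\cl(H_j)$, and one avoiding $D_j$ would lie in $G^*-Z_2$. So (T1) holds. An old chunk of $G_j$ that is not contained in $Z$ is disjoint from $Z\cup H_j$, and so survives intact. A $j$-chunk disjoint from $Z$ also survives intact. This gives (T2). Condition (T3) follows from the definition of $Z_1$, and (T4) follows from (T2) and \eqref{eq:near}.
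\end{proof}

\subsection{Bounding the height}
Let $s:=61\ell^2$ and $r:=as+1=183t\ell^3+1$.

\begin{lemma}\label{lem:height}
In a tower of height $r$, the graph $G_r'$ has no long hole.
\end{lemma}
\begin{proof}
Let $H:=H_r$. Recall that every long hole of $G_r$ meets all of $H_1,\dots,H_{r-1}$, while every vertex of $G_r$ lies in at most one of them. For each $i<r$, use (T1) to choose $v_i\in H\cap H_i$ and $d_i\in H\cap D_i$. The vertices $v_i$ are distinct.

\begin{claim*}
Among any $s$ indices in $\{1,\dots,r-1\}$, there are two, $i$ and $j$, with $\dist_H(d_i,d_j)>24\ell^2$.
\end{claim*}
\begin{proof}[Subproof]
Let $R_i$ be the $i$-chunk containing $v_i$. By (T2), it lies in $G_r$. We first show that at most one of the chunks $R_i$ meets $D_r$. Suppose that $e_i\in R_i\cap D_r$ and $e_j\in R_j\cap D_r$, where $i<j<r$. Both vertices lie in $G_j'$. Neither lies in $D_j$, by (T3) and because $e_j\in H_j$. Since $|H|\ge a\ell$, Lemma~\ref{lem:few} shows that some block of $H$ avoids $D_j$. This block lies in $G_j$, and both $e_i$ and $e_j$ touch it. So they are joined by a path of length at most $\ell+1$ in $G_j-D_j$, contrary to (T4).

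Each $R_i$ touches $v_i$ and $d_i$. By Lemma~\ref{lem:distance}(iii) in $G_r$, we thus have $\dist_H(v_i,d_i)\le6\ell^2$ for all but at most one $i$. If the claim failed for some $s$ indices, then at least $s-1$ of the corresponding vertices $v_i$ would be within distance $30\ell^2$ on $H$ of a single vertex. This is impossible, as $s-1>60\ell^2+1$.
\end{proof}

Suppose that $G_r'$ has a long hole $H'$. We will find a long hole of $G_r$ that meets too few of $H_1,\dots,H_{r-1}$. By (T1), $H'$ contains a vertex $d\in D_r$. By Lemma~\ref{lem:few}, $H'-D_r$ consists of fewer than $a$ paths. By (T1) and (T3), these paths together meet all the $as$ holes $H_1,\dots,H_{r-1}$. So one of them meets at least $s$ of these holes, and therefore has a subpath $Q$ meeting exactly $s$ of them. By the claim, $Q$ meets two holes $H_i$ and $H_j$ with $\dist_H(d_i,d_j)>24\ell^2$.

Let $K_i$ be the union of an $i$-chunk meeting $Q$ and a block of $H$ containing $d_i$. This set is connected, has at most $3\ell$ vertices, and touches $d$. By (T2) and (T3), it lies in $G_r-D_r$. Define $K_j$ in the same way, and let $Q'$ be a minimal subpath of $Q$ touching both $K_i$ and $K_j$. Applying Lemma~\ref{lem:distance}(iii) to $K_i\cup Q'\cup K_j$ gives
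\[24\ell^2<3\ell(6\ell+|Q'|),\]
so $|Q'|>2\ell$. By minimality, one end of $Q'$ touches $K_i$, the other touches $K_j$, and the interior $I$ of $Q'$ is anticomplete to $K_i\cup K_j$. Moreover, $I$ is anticomplete to $d$, because $d$ lies on the hole $H'$ and outside $Q'$.

Apply Lemma~\ref{lem:close}(ii) to $Q'$, $I$, and the connected set $K_i\cup\{d\}\cup K_j$. We obtain a long hole of $G_r$ that meets at most $s+6\ell+1<r-1$ of the holes $H_1,\dots,H_{r-1}$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:all}]
Consider a $K_{t,t}$-free graph with no $k$ disjoint long holes. Delete a maximal family of disjoint long holes with fewer than $L$ vertices each. This removes fewer than $kL$ vertices, and the remaining graph $G$ satisfies the assumptions of this section.

Start with the tower of height $0$, and apply Lemma~\ref{lem:extend} as long as the last graph of the tower has a long hole. By Lemma~\ref{lem:height}, we stop at some height $j\le r$ with $\tau(G_j')=0$. Combining the inequalities of Lemma~\ref{lem:extend} gives $\tau(G)=\cO(k^{r+1}\log k)$. Since $r+2\le200t\ell^3$, the theorem follows.
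\end{proof}

\section{Open Problems}\label{sec:open}

Theorem~\ref{thm:main} gives the right order of the bounding function in $C_4$-free graphs when $\ell\le6$. For $\ell\ge7$, we only have the polynomial bound of Theorem~\ref{thm:all}, and we do not claim an algorithm. Proposition~\ref{prop:girth} needs no forbidden induced subgraph, so crossed segments are the only obstacle to extending the proof of Theorem~\ref{thm:main}.

\begin{question}
Does Theorem~\ref{thm:all} hold with the bound $\cO(k\log k)$ for all fixed $\ell$ and $t$? Does it at least hold with an exponent independent of $\ell$ and $t$?
\end{question}

The algorithm of Corollary~\ref{cor:approx} compares its output with a fractional packing of holes. Cubic graphs of logarithmic girth show that such a comparison cannot give a sublogarithmic ratio. A constant-factor approximation for {\sc Chordal Deletion}, which is the goal pursued in~\cite{AKL22}, would therefore need a stronger lower bound on the optimum.

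\end{document}
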